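\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cqfd}{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

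\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{Uniqueness of the multi-dimensional Schwarzian derivative
without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouarroudj and Ovsienko defined a Schwarzian derivative on a manifold $M$ as
a 1-cocycle on $\Diff(M)$ whose values are linear maps from symmetric
contravariant 2-tensors to functions. We prove that, on every connected
manifold of dimension at least two, it is the only such cocycle up to a
factor and a coboundary. Neither continuity nor locality is assumed. More
generally, we determine the first cohomology of the abstract group $\Diff(M)$
with coefficients in all linear maps between symmetric contravariant tensor
fields of any two degrees. For different degrees, every class comes from the
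modules of differential operators. For equal degrees there are additional
classes, parametrized by the derivations of the field $\bbR$.
\end{abstract}

\section{Introduction}

{\bf 1.1 The multi-dimensional Schwarzian derivative.}
Let $M$ be a connected smooth manifold without boundary, of dimension
$n\geq2$. Denote by $\cS^k$ the space of symmetric contravariant tensor
fields of degree $k$ on $M$. With a projective connection $\Pi^k_{ij}$,
Bouarroudj and Ovsienko \cite{bo} associate the locally defined operator
$T:\cS^2\to\cS^0$ with components
\[
T_{ij}=\Pi^k_{ij}\partial_k-\frac{2}{n-1}
\Big(\partial_k\Pi^k_{ij}-\frac{n+1}{2}\,\Pi^k_{il}\Pi^l_{kj}\Big).
\]
Their main result is that
\begin{equation}
S(f)=f^*T-T
\label{Schwarz}
\end{equation}
is globally defined and is a nontrivial 1-cocycle on $\Diff(M)$ with values
in $\Hom(\cS^2,\cS^0)$.

\medskip\noindent
{\bf 1.2 The uniqueness problem.}
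For a locally projective manifold, uniqueness is deduced in \cite{bo} from a
computation of differentiable Lie algebra cohomology. It concerns cocycles
that take values in differential operators and vanish on projective
transformations. Lecomte and Ovsienko \cite{lo} then computed, for every $M$,
the first cohomology of $\Vect(M)$ with coefficients in the space
$\cD(\cS^k,\cS^\ell)$ of differential operators. Bouarroudj extended
(\ref{Schwarz}) to tensors of all degrees \cite{b2}, and computed the
corresponding differentiable group cohomology for the spheres $S^2$ and $S^3$
\cite{b1,b2}.

In these classifications the coefficients are differential operators and the
group cochains are differentiable. We remove both assumptions. For a result
of this kind in cohomological degree zero, on operators commuting with Lie
derivatives, see \v Cap and Slov\'ak \cite{cs}.

\medskip\noindent
{\bf 1.3 The main theorem.}
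Let $G$ be $\Diff(M)$, or any subgroup containing all diffeomorphisms
isotopic to the identity. It acts on tensor fields by push-forward. By $\Hom$
we mean the space of \emph{all} $\bbR$-linear maps. A cocycle is \emph{any}
map $c:G\to\Hom(\cS^k,\cS^\ell)$ such that $c(gh)=c(g)+g\,c(h)\,g^{-1}$. The
coboundaries are the maps $\rd B(g)=gBg^{-1}-B$. Let $\Der(\bbR)$ be the space
of additive maps $D:\bbR\to\bbR$ with $D(ab)=aD(b)+bD(a)$. It is
infinite-dimensional, and its nonzero elements are discontinuous.

\begin{thm}\label{Main}
For all $k,\ell\geq0$,
\[
H^1(G;\Hom(\cS^k,\cS^\ell))=
\begin{cases}
\bbR,&k-\ell=2,\\
\bbR,&k-\ell=1,\ \ell\neq0,\\
H^1(G;C^\infty(M))\oplus\Der(\bbR),&k=\ell,\\
0,&\text{otherwise.}
\end{cases}
\]
In particular, every cocycle with values in $\Hom(\cS^2,C^\infty(M))$ has the
form $c(g)=a\,S(g^{-1})+\rd B(g)$, for a unique number $a$ and a unique linear
map~$B$.
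\end{thm}

For $k=\ell$, the first summand consists of the cocycles with values in
multiplication operators. To obtain the second, fix a basis of the real vector
space $\cS^k$, and let $\widetilde D$ apply $D$ to each coordinate. This map is
additive and satisfies $\widetilde D(ts)=t\widetilde Ds+D(t)s$. Therefore the
cocycle
\begin{equation}
c_D(g)=g\widetilde Dg^{-1}-\widetilde D
\label{cD}
\end{equation}
takes $\bbR$-linear values. The same construction is familiar from abstract
homomorphisms of algebraic groups \cite{bt}.

\medskip\noindent
{\bf 1.4 The contents of this paper.}
Section 2 contains three analytic tools. Section 3 treats cocycles with values
in arbitrary linear functionals on $\cS^k$. This case is unavoidable, since
$C^\infty(M)$ contains the constants. We handle it by an infinite repetition
argument in the spirit of Mather \cite{ma}, made smooth by a rapidly convergent
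factorization. In Section 4 an arbitrary cocycle is reduced to a representation
of a jet group. The device of placing counterexamples in a sequence of disjoint
balls is borrowed from the theory of local operators and natural bundles
\cite{pe,et}. Section 5 completes the proof with the help of \cite{lo}.

\section{Tensor fields and diffeomorphisms of $\bbR^n$}

Write $x=(x_1,x')\in\bbR^n$. A \emph{box} is a product of open intervals,
possibly unbounded. A \emph{shear} is a map $R_\phi(x)=(x_1+\phi(x'),x')$.
Convergence means $C^\infty$ convergence on compact sets. A sequence of
functions or fields $s_m$ is \emph{rapid} if $m^bs_m\to0$ for every $b$. A
sequence of diffeomorphisms $g_m$ is rapid if $g_m-\id$ is.

\subsection{Tensor fields as sums of differences}

Let $V_c$ be the space of compactly supported fields in $\cS^k(\bbR^n)$. Let
$V_{\rm per}$ be the space of fields that are 1-periodic in $x_1$ and compactly
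supported in $x'$. Put $\tau(x)=(x_1+1,x')$, $\Delta(x)=(2x_1,x')$ and
$\Sigma=\sum_{m\in\bbZ}\tau^m$. The sequence
\begin{equation}
0\longrightarrow V_c\xrightarrow{\ \tau-1\ }V_c\xrightarrow{\ \Sigma\ }
V_{\rm per}\longrightarrow0
\label{Per}
\end{equation}
is exact. Indeed, a right inverse of $\Sigma$ is multiplication by a bump
function $\chi(x_1)$ whose integer translates sum to $1$. The inverse of
$\tau-1$ on $\ker\Sigma$ is $-\sum_{m\geq0}\tau^m$.

One has $\Sigma\Delta=L\Sigma$. On the coefficient of a monomial containing
$\partial_1$ exactly $a$ times, $L$ is given in terms of Fourier series in
$x_1$ by
\begin{equation}
\widehat{Lf}(m)=2^{a+1}\widehat f(2m).
\label{Transfer}
\end{equation}

\begin{lem}\label{Diffs}
{\rm(i)} The operators $L-1$ and $(1+R)L-1$, where $R$ is any shear, are
invertible on $V_{\rm per}$.

{\rm(ii)} Let $K$ be a compact subset of a box $O=I_1\times\dots\times I_n$.
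There are compactly supported vector fields $Y_1,Y_2$ on $I_1$ and linear maps
$P_{jN}$, $N=1,2,\dots$, such that every field $s$ supported in $K$ satisfies
\[
s=\sum_{j=1}^2\big(\exp(Y_j/N)-1\big)P_{jN}s .
\]
The fields $P_{jN}s$ are supported in a fixed compact subset of $O$, and the
maps $N^{-1}P_{jN}$ are equicontinuous.
\end{lem}

\pf
(i) On fields independent of $x_1$, both operators are triangular with respect
to $a$, with diagonal entries $2^{a+1}-1$ and $2^{a+2}-1$. If $f$ has zero mean
in $x_1$, then (\ref{Transfer}) shows that $L^mf$ tends to zero faster than any
geometric progression. Since $LR=R^2L$, we have
$((1+R)L)^m=\sum_{i<2^m}R^iL^m$. The $C^q$ operator norms of $R^i$ over a
compact set of $x'$ grow polynomially in $i$. Hence both Neumann series
converge, and their sums are continuous.

(ii) After a change of the coordinate $x_1$, we may assume $I_1=\bbR$. Put
$P_2s=\chi\,(L-1)^{-1}\Sigma s$. By (\ref{Per}),
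\begin{equation}
s=(\tau-1)P_1s+(\Delta-1)P_2s
\label{TauDelta}
\end{equation}
with $P_1$ continuous. The support in $x'$ does not increase. Cut off the
generators of $\tau$ and $\Delta$ outside a large interval to obtain $Y_1,Y_2$,
and set $P_{jN}=\sum_{i=0}^{N-1}\exp(iY_j/N)P_j$.
\cqfd

Multiplying $Y_j$ by a cut-off function of $x'$, one can also make the
diffeomorphisms in (ii) compactly supported in $O$.

\subsection{An infinite product decomposition}

Let $Q=[\frac13,\frac23]^{n-1}$. Let $\cF$ be the group of diffeomorphisms
$(x_1+u(x),x')$ such that $u$ is 1-periodic in $x_1$ and vanishes for
$x'\notin Q$. Call an element of $\cF$ \emph{elementary} if it equals
$hR_\phi h^{-1}$, where $h$ is an increasing diffeomorphism of the $x_1$-axis
and $\phi$ is supported in $Q$.

\begin{pro}\label{Factor}
For every $g\in\cF$ there are $r_m\in\cF$ and elementary maps
$g_m=h_mR_{\phi_m}h_m^{-1}$ such that
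\[
r_0=g,\qquad r_m=g_mr_{m+1},
\]
and the sequences $r_m$, $h_m$, $\phi_m$ are rapid.
\end{pro}

Related products of circle diffeomorphisms, with one factor for each Fourier
mode, are studied in \cite{dp}. We allow repeated modes and use Moser's
iteration method \cite{mo}.

\medskip\pf
Let $\|\cdot\|_q$ be the $C^q$ norm, and put $|r|_q=\|r-\id\|_q$. We use the
standard interpolation and composition inequalities \cite{ha}. In particular,
$|fg|_q\leq C_q(|f|_q+|g|_q)$ when $|f|_1$ and $|g|_1$ are bounded. By
Gronwall's lemma, the flow map $P$ of a time-dependent field $Z_t$ with
$\int\|Z_t\|_1dt\leq1$ satisfies $|P^{\pm1}|_q\leq C_q\int\|Z_t\|_qdt$.

\step{One step.}
Let $r=(x_1+u,x')\neq\id$ and $\delta=|r|_0^{1/2}$. Suppose that $N\geq2$, that
$N\delta\leq1$, and that $N|r|_1$ is small. Let $\sum_ia_i(x')e_i(x_1)$ be the
part of the real Fourier series of $u$ with frequencies at most $N$. It has
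$O(N)$ terms, and $|a_i|\leq2\delta^2$. Put $\phi_i=a_i/\delta$, and let $p_i$
be the time-one map of
\[
Z_{i,t}=a_i\,e_i(x_1+t\phi_i)\,\partial_1 .
\]
In the variable $x_1+t\phi_i$ this field becomes
$\phi_i(1+\delta e_i)\partial_1$. Thus $p_i$ is a product of two elementary
maps:
\[
p_i=R_{-\phi_i}\cdot h_iR_{\phi_i}h_i^{-1},\qquad
h_i'=1+\delta e_i(h_i),\quad h_i(0)=0.
\]
If $e_i$ has frequency $\nu$, then $\|a_i\|_p\leq C_q(1+\nu)^{p-q}|r|_q$ for
$p\leq q$. Since $|\nu\phi_i|\leq2$, the composition inequality for
$w\mapsto w\cos w$ and $w\mapsto w\sin w$ bounds the $C^p$ norms of
$a_i\cos(2\pi\nu t\phi_i)$ and $a_i\sin(2\pi\nu t\phi_i)$ by $C_p\|a_i\|_p$.
Consequently, $\|Z_{i,t}\|_q\leq C_q|r|_q$.

Let $P$ be the product of the $p_i$, and put $r'=P^{-1}r$. Along a trajectory
defining $P$, the argument of each $e_i$ stays within
$C(N\delta^2+\delta)\leq 2C\delta$ of the initial value of $x_1$. So the
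displacement of $P$ differs from $\sum a_ie_i$ by at most $CN^2\delta^3$. For
$q\geq2$ we obtain
\begin{equation}
|r'|_q\leq C_qN|r|_q,\qquad
|r'|_0\leq CN^2|r|_0^{3/2}+C_qN^{1-q}|r|_q .
\label{Newton}
\end{equation}
The first bound also holds for the partial products of the $p_i$ in place
of~$P$.

\step{Iteration.}
Put $N_{j+1}=N_j^{5/4}$ with $N_0$ large, and suppose
$|g|_{34}\leq N_0^{-20}$. Start with $r^{(0)}=g$, and apply the step with
$N=N_j$ to $r^{(j)}$. If the identity is reached, take all later factors
trivial. Since $N_0\cdots N_{j-1}\leq N_j^4$, the first bound in (\ref{Newton})
gives
\[
|r^{(j)}|_q\leq C'_qN_j^5|g|_q,
\]
with $C_q'$ independent of $N_0$. We claim that $|r^{(j)}|_0\leq N_j^{-20}$. If
this holds for $j$, interpolation gives $|r^{(j)}|_1\leq CN_j^{-7}$, so the
step applies. Then (\ref{Newton}) with $q=34$ gives
$|r^{(j+1)}|_0\leq CN_j^{-28}\leq N_{j+1}^{-20}$.

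Now suppose $|r^{(j)}|_0=O(N_j^{-b})$ with $b\geq20$. Taking $q$ large in
(\ref{Newton}) improves the exponent to $(6b-8)/5\geq b+1$. Hence
$|r^{(j)}|_0$ decreases faster than every power of $N_j$. By interpolation, so
does each $|r^{(j)}|_q$. At stage $j$ we have
\[
\|\phi_i\|_q\leq C_q|r^{(j)}|_0^{1/4}|r^{(j)}|_{4q}^{1/4},
\]
and $h_i-\id$ is $O(\delta N_j^q)$ in $C^q$ on compact sets. Only $O(N_j^2)$
factors occur up to that stage. Listing the elementary factors in order
therefore gives rapid sequences.

This proves the statement near the identity. Since $\cF$ is connected, it
follows that finite products of elementary maps are dense in $\cF$. An
arbitrary $g$ is thus such a product times an element close to the identity.
\cqfd

\subsection{Functions with smooth differences}

The next lemma is a form of de Bruijn's difference property \cite{db}.

\begin{lem}\label{Bruijn}
Let $f:\bbR^n\to\bbR$ be any function such that $f(\cdot+a)-f$ is smooth for
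every $a$. Then $f$ is the sum of a smooth function and an additive one.
\end{lem}

\pf
Let $\chi$ be a bump function whose $\bbZ^n$-translates sum to $1$. The
periodic function $\sum_m(\chi f)(\cdot+m)$ differs from $f$ by a smooth
function, so we may assume $f$ periodic. Fix a Diophantine vector $\alpha$. By
Fourier series, we can subtract a smooth periodic function so that
$f(\cdot+\alpha)-f$ becomes constant. Then each $f(\cdot+a)-f$ is smooth,
periodic and $\alpha$-invariant, hence constant. Thus $f-f(0)$ is additive.
\cqfd

\section{Cocycles with values in linear functionals}

\subsection{The vanishing theorem}

{\bf Definition.}
A \emph{cell} is a relatively compact open subset of $M$ diffeomorphic to
$\bbR^n$. A \emph{multicell} $U$ is the union of a locally finite family of
disjoint cells $U_i$. Let $V_U\subset\cS^k$ consist of the fields that vanish
outside $U$ and have compact support in each $U_i$. Let
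$G_U=\prod G_{U_i}\subset G$, where $G_{U_i}$ consists of the endpoints of
isotopies compactly supported in $U_i$.

\medskip
A fine triangulation shows that $M$ can be covered by finitely many multicells
whose cells refine any given open cover. By Lemma \ref{Diffs}, $V_U$ is spanned
by the fields $gs-s$ with $g\in G_U$, $s\in V_U$.

\begin{thm}\label{Vanish}
Let $U$ be a multicell. Every exact sequence of $G_U$-modules
$0\to A\to X\to V_U\to0$, with trivial action on $A$, splits.
\end{thm}

Equivalently, the first homology of the discrete group $G_U$ with coefficients
in $V_U$ is zero.

We write the proof for one cell, $U=\bbR^n$. The cocycle relation will only be
applied to sums and products whose length is bounded in terms of $n$ and $k$.
The same proof therefore works for a multicell: one reads every object as a
family indexed by the cells, and makes all choices cell by cell.

\subsection{Normalizing the cocycle}

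Choose a linear section $\sigma:V_c\to X$ and put
$c(g,s)=g\sigma(s)-\sigma(gs)\in A$. Then
\begin{align}
c(gh,s)&=c(g,hs)+c(h,s),\label{Coc}\\
c(g,hs-s)&=c(h,gs-s)\qquad\text{if }gh=hg.\label{Comm}
\end{align}
Lemma \ref{Diffs}(ii) and (\ref{Comm}) give the following \emph{locality}
property: $c(g,s)=0$ if $g$ is the identity on a box containing the support of
$s$. On any bounded box, an element of $\Diff^+(\bbR^n)$ agrees with an element
of $G_U$. Hence $c$ extends to $\Diff^+(\bbR^n)$, and (\ref{Coc}) and locality
still hold. So $X$ becomes a $\Diff^+(\bbR^n)$-module.

We claim that $(\tau-1)X+(\Delta-1)X$ is a complement to $A$. It maps onto
$V_c$ by (\ref{TauDelta}). Suppose that $a=(\tau-1)z+(\Delta-1)z'$ lies in $A$.
Since $L-1$ is injective, (\ref{Per}) gives $z'\in(\tau-1)X+A$. Using
$\Delta\tau=\tau^2\Delta$, we get $a=(\tau-1)z''$ for some $z''$. As $\tau-1$ is
injective on $V_c$, we have $z''\in A$ and $a=0$.

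Let $\sigma$ take its values in this complement. Then $\tau$ and $\Delta$
belong to the subgroup
\[
H=\{g\in\Diff^+(\bbR^n):\ c(g,\cdot)=0\}.
\]
Note that $c(hgh^{-1},hs)=c(g,s)$ for $h\in H$. We must show that $G_U\subset H$.

Say that $g$ \emph{ignores} $x_i$ if it is the product of the identity of the
$x_i$-axis and a diffeomorphism in the other variables.

\begin{lem}\label{Tame}
The group $H$ contains all shears and all elements of $\Diff^+(\bbR^n)$ that
ignore a coordinate.
\end{lem}

\pf
A map that ignores $x_1$ commutes with $\tau$ and $\Delta$. It lies in $H$ by
(\ref{Comm}) and (\ref{TauDelta}). In particular, $H$ contains the analogues of
$\tau$ and $\Delta$ for the other axes, so the same argument applies to
every~$x_i$.

A shear $R$ commutes with $\tau$, so $c(R,\cdot)$ vanishes on $(\tau-1)V_c$.
Since $\Delta R\Delta^{-1}=R^2$, we also have
$c(R,s)=c(R^2,\Delta s)=c(R,(1+R)\Delta s)$. Lemma \ref{Diffs}(i) now gives
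$c(R,\cdot)=0$.
\cqfd

Since $n\geq2$, the group $H$ contains all translations and positive
homotheties. The coordinates now play symmetric roles.

\subsection{Infinite repetition}

Write $y=x_2$. Take a compactly supported vector field $Y$ on the $y$-axis which
equals $\partial_y$ on $[0,1]$, is positive on $[0,2)$, and equals
$(2-y)^2\partial_y$ near $2$. Put $\Theta=\exp Y\in H$. The slabs
$\Theta^m\{0<y<1\}$, $m\geq0$, are disjoint and accumulate at $y=2$. Near $2$,
the map $\Theta$ is a translation in the variable $1/(2-y)$. So the derivatives
of $\Theta^{\pm m}$ between these slabs grow polynomially in $m$. For rapid
sequences supported in $\{0<y<1\}$, the expressions
\[
[g_m]=\prod_{m\geq0}\Theta^mg_m\Theta^{-m},\qquad
[s_m]=\sum_{m\geq0}\Theta^ms_m
\]
therefore define a smooth diffeomorphism and a smooth field.

\begin{lem}\label{Swindle}
Let $r_m$ be a rapid sequence of diffeomorphisms supported in
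$\{\frac13\leq y\leq\frac23\}$, and write $r_m=g_mr_{m+1}$. If $[g_m]\in H$,
then $c(r_0,s)=0$ for every $\Theta$-invariant $s\in V_c$.
\end{lem}

\pf
Put $r=[r_m]$ and $r'=[r_{m+1}]$. From $r=[g_m]r'$ we get $c(r,s)=c(r',s)$. On
the other hand, $r=r_0\cdot\Theta r'\Theta^{-1}$, and the second factor is
supported in $\{y\geq1\}$. By (\ref{Coc}) and locality,
$c(r,s)=c(r_0,s)+c(r',s)$.
\cqfd

\begin{lem}\label{Fibre}
If $g\in\cF$ and $s\in V_c$ is $\Theta$-invariant, then $c(g,s)=0$.
\end{lem}

\pf
Take the factors of Proposition \ref{Factor}. It suffices to prove
$[g_m]\in H$. Let $\chi(y)$, with $0\leq\chi\leq1$, be supported in $(0,1)$ and
equal to $1$ on $[\frac14,\frac34]$. Put $h=[\id+\chi\,(h_m-\id)]$ and
$R=[R_{\phi_m}]$. Then $R$ is a shear and $[g_m]=hRh^{-1}$. Hence, for all
$v\in V_c$,
\[
c([g_m],hv)=c(h,t),\qquad t=Rv-v.
\]
The field $t$ vanishes outside the slabs
$\Theta^m\{\frac13\leq y\leq\frac23\}$, so it is flat along $y=2$. Thus
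$t=[t_m]$, where the $t_m$ are rapid and supported in a fixed compact subset of
$\{\frac13\leq y\leq\frac23\}$.

By a diagonal argument, choose integers $N_m$ such that both $1/N_m$ and
$N_mt_m$ are rapid. Apply Lemma \ref{Diffs}(ii) to the $y$-axis and the
interval $(\frac14,\frac34)$. This gives
\[
t=\sum_{j=1}^2(f_j-1)[P_{jN_m}t_m],\qquad f_j=[\exp(Y_j/N_m)].
\]
The maps $f_j$ ignore $x_1$ and commute with $h$. By (\ref{Comm}), $c(h,t)=0$.
\cqfd

\noindent\textit{Proof of Theorem \ref{Vanish}.}
Let $C=(\frac13,\frac23)^n$. Call a field $s\in V_c$ \emph{standard} if it is
$\Theta$-invariant and supported in $\{0<x_1<1\}$. If $v$ is a constant field,
then $v$ and $x_1v$ agree on $C$ with standard fields. To see this, replace
$\partial_y$ by $Y$, cut off in the variables other than $y$, and cut off in
$y$ outside the support of $Y$.

Let $\Gamma_1\subset G_C$ be the subgroup that changes only the coordinate
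$x_1$. We first prove:

\medskip
$(*)$ \emph{Let $\Gamma$ be a group with $\Gamma_1\subset\Gamma\subset G_C$. If
$c(g,s)=0$ for all $g\in\Gamma$ and all standard $s$, then $\Gamma\subset H$.}

\medskip
Let $g\in\Gamma$ be supported in a closed cube $C'\subset C$. By (\ref{Coc}),
$c(g,hs)=0$ for $h\in\Gamma_1$ and standard $s$. Let $h^{-1}=(x_1+u,x')$, and
let $v$ be a monomial containing $\partial_1$ exactly $a$ times. Modulo
monomials with larger $a$,
\[
hv\equiv(1+\partial_1u)^{-a}v,\qquad\text{and}\qquad
h(x_1v)\equiv(x_1+u)v\quad\text{if }a=0.
\]
So, near $C'$, the leading coefficient of $hv-v$ (of $h(x_1v)-x_1v$ if $a=0$)
can be any sufficiently small function. By descending induction on $a$, every
field agrees near $C'$ with a sum of boundedly many fields $hs$ with $s$
standard. The remainder is a sum of $2n$ fields supported in half-spaces
disjoint from $C'$. Locality proves $(*)$.

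An element of $\Gamma_1$ agrees on $\{0<x_1<1\}$ with an element of $\cF$. By
Lemma \ref{Fibre} and $(*)$, we get $\Gamma_1\subset H$. By symmetry, and by
conjugation with translations and homotheties, $H$ contains every compactly
supported diffeomorphism that changes only one coordinate.

Every $g\in G_C$ is a finite product $g_0g_1\cdots$ of such diffeomorphisms,
supported in $C$. Indeed, it suffices to check this near the identity, where
one replaces the coordinates by the components of $g$ one at a time. Complete
the sequence by identity maps. The factors of $[g_m]$ have disjoint supports,
so they can be collected into $n$ maps, each changing one coordinate. Thus
$[g_m]\in H$. Lemma \ref{Swindle} and $(*)$ give $G_C\subset H$, and
conjugation gives $G_U\subset H$.
\cqfd

\section{The local structure of an arbitrary cocycle}

Put $V=\cS^k$ and $W=\cS^\ell$. A cocycle $c:G\to\Hom(V,W)$ is the same as an
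exact sequence of $G$-modules
\[
0\longrightarrow W\longrightarrow X\xrightarrow{\ \pi\ }V\longrightarrow0
\]
with a linear retraction $\beta:X\to W$. The two are related by
$g\beta g^{-1}-\beta=c(g)\pi$. Changing $\beta$ adds a coboundary to $c$.

\subsection{Germs of an extension}

For a multicell $U$, let $X_U$ be the span of the elements $gz-z$ with
$g\in G_U$ and $\pi z\in V_U$. For $p\in M$ put
\[
W^p=\{w\in W:w(p)=0\},\qquad F_p=W/W^p,\qquad
X^p=W^p+\sum_{U\not\ni p}X_U .
\]
Let $\cX_p=X/X^p$, and let $\cV_p$ be the space of germs at $p$ of fields
in~$V$.

\begin{lem}\label{Stalk}
The sequence $0\to F_p\to\cX_p\to\cV_p\to0$ is exact.
\end{lem}

\pf
Since $\pi X_U=V_U$, the space $\pi X^p$ consists of the fields that vanish near
$p$. It remains to show that $X^p\cap W=W^p$.

If $p\notin U$, then $G_U$ acts trivially on $F_p$. By Theorem \ref{Vanish},
the image of $X_U$ in $X/W^p$ is the image of a linear section $\sigma_U$ over
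$V_U$. If $O\subset U$ is another multicell, then $X_O\subset X_U$, so
$\sigma_O$ is the restriction of $\sigma_U$.

Consider a finite relation $\sum s_i=0$ with $s_i\in V_{U^i}$, where the
multicells $U^i$ avoid $p$. Cover the supports of the $s_i$ by finitely many
multicells $O_a\not\ni p$, so fine that any of their cells meeting the support
of $s_i$ lies in $U^i$. For a subordinate partition of unity $\chi_a$,
\[
\sum_i\sigma_{U^i}(s_i)=\sum_a\sigma_{O_a}\Big(\chi_a\sum_is_i\Big)=0,
\]
as required.
\cqfd

Fix a cell $U=\bbR^n$, take $p=0$, and drop the index $p$. Let $\fm$ be the
ideal of germs of functions vanishing at $0$. Let $\cG$ be the group of germs of
orientation-preserving diffeomorphisms fixing $0$, and $\cG_r$ the subgroup
with trivial $r$-jet. The homothety $\Lambda(x)=2x$ acts on $F$ by $2^\ell$.

\begin{lem}\label{Inv}
A linear map $\cV\to F$ commuting with $\cG_1$ and $\Lambda$ vanishes on
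$\fm\cV$. If $k\neq\ell$, it is zero.
\end{lem}

\pf
Let $k\geq1$. For a constant vector $v$ and a germ $u$ with $u(0)=1$,
straightening $u^{1/k}v$ shows that $uv^k$ lies in the $\cG_1$-orbit of $v^k$.
The differences $(u-1)v^k$ span $\fm\cV$, and $\cG_1$ acts trivially on $F$. For
$k=0$, the space $\fm$ is spanned by the $\cG_1$-orbits of linear functions, on
which $\Lambda$ acts by $\frac12\neq2^\ell$. Finally, $\Lambda$ acts on constant
fields by $2^k$.
\cqfd

We will use Thurston's theorem \cite{th}: on any manifold, the group of smooth
diffeomorphisms compactly isotopic to the identity is perfect.

\begin{lem}\label{Germ}
An element $g\in G_U$ with trivial germ at $0$ acts trivially on $\cX$.
Consequently, $\cG$ acts on $\cX$.
\end{lem}

\pf
The element $g$ commutes with all diffeomorphisms supported near $0$. So $g-1$
induces a $\cG$-equivariant map $\cV\to F$. By Lemma \ref{Inv}, this map is zero
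if $k\neq\ell$. If $k=\ell$, Schur's lemma shows that it is $a$ times
evaluation at $0$, for some $a\in\bbR$.

The perfect group of diffeomorphisms compactly isotopic to the identity in
$U\setminus0$ acts on $\cX$ through an abelian group, hence trivially. Recall
that the space of oriented discs embedded in $\bbR^n$ is homotopy equivalent to
$\SL(n,\bbR)$. By isotopy extension \cite{pa}, paths in $\SL(n,\bbR)$ therefore
define an action of its universal cover on $\cX$, and $g$ acts as an element of
this cover. The preimage of the constant germs is an extension of $F$ by $F$.
The trace of its cocycle is an additive character of the cover, with value
$a\dim F$ at $g$. The cover is perfect, so $a=0$.
\cqfd

\subsection{Reduction to finite jets}

For $g\in\cG_1$ and $s\in\cV$ put $\langle g,s\rangle=(g-1)z\in\cX$, where $z$
is any lift of $s$. This does not depend on the lift. Fix a norm on $F$, and let
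$\Omega$ be the open unit ball.

\begin{lem}\label{Bound}
For every $\nu$ there are neighbourhoods of $\id$ in $\Diff^+(\bbR^n)$ and of
$0$ in $\cS^k(\bbR^n)$ with the following property. If $g_i,s_i$ lie in these
neighbourhoods, the germs of the $g_i$ lie in $\cG_1$, and
$\sum_{i=1}^\nu(g_i-1)s_i=0$ on $\Omega$, then the element
$\sum\langle g_i,s_i\rangle$ of $F$ has norm at most $1$.
\end{lem}

\pf
Otherwise there are such relations with $g_{im}\to\id$ and $s_{im}\to0$ whose
values $f_m\in F$ have norm greater than $1$. Multiply $g_{im}-\id$ and
$s_{im}$ by a fixed cut-off function supported in $\Omega$ and equal to $1$ near
$0$. For large $m$, the field $\sum_i(g_{im}-1)s_{im}$ is then supported in a
fixed compact subset of $\Omega\setminus0$, and it tends to zero.

We cancel it using a partition of unity and Lemma \ref{Diffs}(ii), with $N$
tending slowly to infinity. This adds a fixed number of pairs, supported in
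$\Omega\setminus0$ and tending to $(\id,0)$, and does not change $f_m$. So we may
assume that all data are supported in $\Omega$ and that the relations hold
everywhere.

Choose $\psi_m\in G_U$ mapping $\Omega$ onto disjoint balls that converge to a
point of $U$. Choose $\lambda_m$ so that $\lambda_m|\psi_mf|>m$ whenever
$f\in F$, $|f|>1$. After passing to a subsequence of the relations, the
expressions
\[
g_i=\prod_m\psi_mg_{im}\psi_m^{-1},\qquad s_i=\sum_m\lambda_m\psi_ms_{im}
\]
converge in $C^\infty$, with $g_i\in G_U$. For lifts $z_i$ of $s_i$, the element
$w=\sum(g_i-1)z_i$ lies in $W$. By Lemma \ref{Germ},
$w(\psi_m(0))=\lambda_m\psi_mf_m$. Thus the smooth field $w$ is unbounded on a
compact set, a contradiction.
\cqfd

Put $N=n(2k+2)$. Let $Z\subset\cX$ be the span of the elements
$\langle g,s\rangle$ with $g\in\cG_1$ and $s\in\fm^{k+1}\cV$.

\begin{lem}\label{High}
One has $Z\cap F=0$ and $\pi Z\supset\fm^N\cV$.
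\end{lem}

\pf
Let $f=\sum\langle g_i,s_i\rangle\in F$ with $s_i\in\fm^{k+1}\cV$. Then
$2^{\ell m}f=\sum\langle\Lambda^mg_i\Lambda^{-m},\Lambda^ms_i\rangle$. Here
$\Lambda^mg_i\Lambda^{-m}\to\id$ and $\Lambda^ms_i\to0$, so Lemma \ref{Bound}
gives $|f|\leq1$. The same applies to all multiples of $f$, hence $f=0$.

Next, every germ $ux_1^{2k+2}\partial_1^k$ equals $(h-1)s$, where
$h^{-1}=(\tilde x_1,x')\in\cG_1$ and $s$ are as follows. For $k=0$, take $s=x_1$
and $\tilde x_1=x_1+x_1^2u$. For $k\geq1$, take $s=(x_1^2\partial_1)^k$ and
\[
\tilde x_1=\frac{x_1}{1-x_1\int_0^{x_1}w\,dx_1},\qquad\text{where}\quad
1+x_1^2w=(1+x_1^2u)^{-1/k}.
\]
Choose vectors $v$ whose powers $v^k$ form a basis of the constant fields. For
each $v$, choose a basis of linear forms $\xi_i$ with $\xi_i(v)=1$. By Taylor's
formula, each $t\in\fm^N\cV$ is a sum of germs $u\,\xi_i^{2k+2}v^k$. Therefore
\begin{equation}
t=\sum_j(h'_j-1)s'_j,\qquad h_j'\in\cG_1,
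\label{Rest}
\end{equation}
with a fixed finite family of polynomial fields $s'_j\in\fm^{k+1}\cV$.
\cqfd

The $s'_j$ can be multiplied by any fixed nonzero constant. The formulas also
show that if $t$ is a field on $\bbR^n$ tending to zero, then (\ref{Rest}) can
be arranged to hold on $\Omega$, with $h'_j\to\id$.

\medskip\noindent
{\bf Definition.}
Put $J=\cV/\fm^N\cV$ and $\bar X=\cX/(Z\cap\pi^{-1}(\fm^N\cV))$. This is a
finite-dimensional extension $0\to F\to\bar X\to J\to0$. Denote by $\rho$ the
representation of $\cG$ on $\bar X$. Let $\bar X_+$ be $\bar X$ if $k\neq\ell$,
and the preimage of $\fm J$ if $k=\ell$.

\begin{pro}\label{Jets}
For some $r$, the representation $\rho$ factors through the Lie group
$\cG/\cG_r$. It is smooth on the subgroup $\cG_1/\cG_r$. The action of the whole
group on $\bar X_+$ is smooth.
\end{pro}

\pf
The space $\sum_{h\in\cG_1}(h-1)J$ equals $\sum_i(h_i-1)J$ for finitely many
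$h_i\in\cG_1$. Conjugating by a power of $\Lambda$, we can take the $h_i$ as
close to the identity as we like, without changing their number. Fix a small
polynomial field $s$, and let $g\to\id$ with germ in $\cG_1$. Then
\[
(g-1)s=\sum_i(h_i-1)s_i+t,
\]
where the $s_i$ are polynomial of degree less than $N$, $t\in\fm^N\cV$, and
$s_i,t\to0$. Substitute (\ref{Rest}), with small $s_j'$. The sum
$\sum\langle h_j',s_j'\rangle$ is zero in $\bar X$, and
$\langle h_i,s_i\rangle\to0$ there. By Lemma \ref{Bound}, $\langle g,s\rangle$
stays bounded in $\bar X$.

Let $s$ run through a basis of $J$. We find that, for some $r\geq N$, $\rho$ is
bounded on the germs in $\cG_1$ having a representative $C^r$-close to the
identity. Every element of $\cG_r$ has such a representative. Since $\cG_r$ acts
unipotently, it acts trivially. On the Lie algebra of the nilpotent group
$\cG_1/\cG_r$, the map $\log\circ\rho\circ\exp$ is $\mathbb{Q}$-homogeneous and
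bounded near $0$, hence continuous at $0$. So $\rho$ is continuous on this
group, and therefore smooth.

Let $b:\cG/\cG_r\to\Hom(J,F)$ be a cocycle describing $\bar X$. Let $I$ be the
subspace of $\Hom(J,F)$ fixed by the normal subgroup generated by $\cG_1$ and
$\Lambda$. Let $h\in\cG_1\cup\{\Lambda\}$ and $a\to1$ in $\cG/\cG_r$. Then
$aha^{-1}h^{-1}\to1$ in $\cG_1/\cG_r$, so
\[
(1-aha^{-1})\,b(a)=b(aha^{-1})-a\,b(h)\longrightarrow0 .
\]
Finitely many of the operators $1-h$ have common kernel $I$. The nearby
operators $1-aha^{-1}$ also vanish on $I$. Hence $b(a)\to0$ modulo $I$. By Lemma
\ref{Inv}, the action on $\bar X_+$ is continuous, and therefore smooth.
\cqfd

\subsection{Smoothness, and the derivations of $\bbR$}

For $z\in X$ define a function $\hat z:\bbR^n\to\bar X$ as follows. Apply to $z$
an element of $G_U$ that equals the translation by $-p$ near $p$, and let
$\hat z(p)$ be the image in $\bar X$. By Lemma \ref{Germ}, this is well defined.
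It lies over the jet of $\pi z$ at $p$.

Let $\cE$ be the sheaf of functions that are locally of the form $\hat z$. Its
sections over the zero field are exactly the smooth $F$-valued functions.
Indeed, if $\pi z$ vanishes near $p$, then $z$ is the sum of some $w\in W$ and
of elements of spaces $X_O$, with the multicells $O$ avoiding a neighbourhood of
$p$. In that neighbourhood, $\hat z=w$. By a partition of unity, $\cE$ has a
global section over each field on $\bbR^n$. Orientation-preserving local
diffeomorphisms act on $\cE$ by
\begin{equation}
(gf)(g(p))=\rho(g_p)f(p),\qquad g_p(x)=g(p+x)-g(p).
\label{Act}
\end{equation}

\begin{pro}\label{Smooth}
If $k\neq\ell$, then $\rho$ and all sections of $\cE$ are smooth. If $k=\ell$,
the same holds after $c$ is replaced by $c-c_D$, for a suitable
$D\in\Der(\bbR)$.
\end{pro}

\pf
Locally, every field is a linear combination of diffeomorphic images of
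$\partial_1^k$ if $k\geq1$, and of $x_2$ if $k=0$. It therefore suffices to
prove the smoothness of $\rho$ and of the sections over $\partial_1^k$ and
$x_2\partial_1^k$.

\step{Sections over $\partial_1^k$.}
Such a section $f$ has smooth differences. By Lemma \ref{Bruijn}, it is the sum
of a smooth function and an additive map $A:\bbR^n\to F$. Suppose that $A$ is
discontinuous. Take bump functions $\chi_m$ with disjoint supports in $[0,1]$,
equal to $1$ near points $t_m$. Choose $a_m\in\bbR^n$ with $|A(a_m)|>m$, so small
that $g(x)=x+\sum\chi_m(x_2)a_m$ is a smooth diffeomorphism. It preserves
$\partial_1$, so $gf-f$ is smooth. But for $p_m=(0,t_m,0,\dots,0)$, the values
\[
(gf-f)(p_m+a_m)=f(p_m)-f(p_m+a_m)
\]
are unbounded. This contradiction shows that $f$ is smooth.

\step{Sections over $x_2\partial_1^k$.}
By the previous step, such a section $f$ also has smooth differences. Write its
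additive part as $A(p)=\sum_{i,\mu}\alpha_{i\mu}(p_i)\partial^\mu$, where
$|\mu|=\ell$. For $d=\diag(t_1,\dots,t_n)$ with $t_i>0$, the function
$d\cdot A-t_1^kt_2^{-1}A$ is smooth. For rational $t_i$, its components are
$(t^\mu t_i^{-1}-t_1^kt_2^{-1})\alpha_{i\mu}$. So $\alpha_{i\mu}$ is linear
unless $i=2$ and $\partial^\mu=\partial_1^k$. With Proposition \ref{Jets}, this
finishes the case $k\neq\ell$.

Now let $k=\ell$. We may assume $A(p)=D(p_2)\partial_1^k$ with $D(1)=0$. Taking
real $t_2$ shows that $D(tx)-tD(x)$ is smooth and additive in $x$. It therefore
equals $xD(t)$, and $D$ is a derivation. Define a new multiplication by scalars
on $X$:
\[
t*z=tz+D(t)\,\pi z,
\]
where $\pi z$ is regarded as an element of $W$. The retraction
$\beta-\widetilde D\pi$ is linear for this structure, and its cocycle is
$c-c_D$. The additive group $\bar X$ and the sheaf $\cE$ are unchanged, because
$X^p$ and $Z$ are defined additively.

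Let $\xi\in\bar X$ and $\eta\in\bar X_+$ lift the jets of $\partial_1^k$ and
$x_2\partial_1^k$. Up to a smooth $F$-valued function, $f(p)=p_2*\xi+\eta$. So
$f$ is smooth for the new structure. We use this structure from now on;
Proposition \ref{Jets} applies to it as well.

\step{Smoothness of $\rho$ for $k=\ell$.}
The constant function $\xi$ is a section of $\cE$. A map
$g=(x_1,\kappa(x_2),x_3,\dots)$ preserves $\partial_1^k$, so $\rho(g_p)\xi$ is
smooth in $p$. Since $\eta\in\bar X_+$, the section $gf$ is smooth too. Hence the
sections over $e^{kx_2}\partial_1^k$ are smooth, and $\rho(g_p)\xi$ is also
smooth for $g=(e^{x_2}x_1,x')$. By Proposition \ref{Jets}, we can replace $g_p$
by its linear part. Taking $p_1=0$, we see that $\rho(d)\xi$ is continuous along
the two groups
\begin{equation}
d=\diag(t,1,\dots,1),\qquad d=\diag(1,t,1,\dots,1),\qquad t>0.
\label{Two}
\end{equation}

Let $\bar X_0$ be the preimage of the constant jets. It is a module over
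$\GL^+(n,\bbR)$, and $\bar X=\bar X_0+\bar X_+$. It remains to prove that this
module is continuous. The eigenvalues of $\lambda=\diag(1,2,\dots,2)$ on it are
$1,2,\dots,2^k$. Let $E$ be the two-dimensional generalized eigenspace of $1$,
and $\pr$ the spectral projection onto $E$. We may take $\xi\in E$.

Let $d=\diag(t,a')$ be a block matrix with $t>0$ and $\det a'>0$. It commutes
with $\lambda$, and $\rho(d)\xi=t^k(\xi+\theta(d)\partial_1^k)$, where $\theta$
is an additive character. This character depends only on $t$ and $\det a'$, so
it is continuous by (\ref{Two}).

A matrix $a$ near $1$ has a block Gauss decomposition $a=u^-du^+$. Conjugation by
$\rho(\lambda)$ multiplies $\log\rho(u^\pm)$ by $2^{\mp1}$. Since $\frac12$ is
not an eigenvalue, $\rho(u^+)$ is the identity on $E$, and
$\pr\,\rho(u^-)=\pr$. Thus $\pr\,\rho(a)|_E=\rho(d)|_E$ is continuous near
$a=1$.

For $b$ near $1$, the spaces $\rho(b)E$ span $\bar X_0$, and the maps
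$\pr\,\rho(b)$ have no common kernel. Indeed, both statements hold on the
irreducible modules $F$ and $\bar X_0/F$. So the matrix entries of $\rho(a)$ on
$\bar X_0$ are linear combinations of those of finitely many maps
$\pr\,\rho(bab')|_E$, with $b,b'$ near $1$. They are therefore continuous near
$a=1$.
\cqfd

\section{Relation to the modules of differential operators}

\subsection{The differential cohomology classes}

Let $\cD^k_\lambda$ be the module of differential operators of order at most $k$
on $\lambda$-densities. Consider the two $\Diff(M)$-modules
\begin{equation}
\cD_0^k/\cD_0^{k-2},\qquad
\{A\in\cD^k_{1/2}/\cD^{k-3}_{1/2}:\ A^*=(-1)^kA\},\qquad k\geq2.
\label{Models}
\end{equation}
They are extensions of $\cS^k$ by $\cS^{k-1}$ and by $\cS^{k-2}$, respectively.
A connection splits them as vector spaces. This gives cocycles whose values are
differential operators of bounded order, depending smoothly on a finite jet of
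the diffeomorphism.

Let $\cC\subset\cD(\cS^k,\cS^\ell)$ be the module of multiplications by
functions if $k=\ell$, and zero otherwise. We use the following result of
Lecomte and Ovsienko.

\begin{thm}[{\cite[Sections 1.3 and 2]{lo}}]\label{LO}
If $k-\ell=1$ and $\ell\neq0$, or if $k-\ell=2$, then
$H^1(\Vect(M);\cD(\cS^k,\cS^\ell))$ is one-dimensional and is spanned by the
class of the corresponding extension {\rm(\ref{Models})}. In all other cases,
every class has a representative with values in $\cC$.
\end{thm}

An operator is called \emph{local} if it does not increase supports. By Peetre's
theorem \cite{pe}, a local linear operator is a differential operator near each
point.

\begin{lem}\label{Cobound}
{\rm(i)} If $B:V\to W$ is additive and $\rd B(g)$ is local for all $g\in G$,
then $B$ is local.

{\rm(ii)} Let $B$ be local and linear. Suppose that $\rd B(G_U)\subset\cC$ for
a family of cells $U$ covering $M$. Then $B\in\cC$.
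\end{lem}

\pf
(i) Let $U$ be a multicell avoiding $p$, and let $g\in G_U$, $s\in V_U$. Then
$B(gs-s)=(g-1)Bs-\rd B(g)gs$ vanishes at $p$. Every field vanishing near $p$ is
a finite sum of such fields $gs-s$.

(ii) For $k\neq\ell$, apply Lemma \ref{Inv}. For $k=\ell$, a principal symbol of
positive order at a point would be fixed by homotheties, which is impossible. So
$B$ has order zero. Its traceless part at each point is
$\GL^+(n,\bbR)$-invariant, hence zero.
\cqfd

\subsection{Proof of Theorem \ref{Main}}

\noindent\textit{There are no other classes.}
Let $c$ be any cocycle. If $k=\ell$, subtract the cocycle $c_D$ of Proposition
\ref{Smooth}. The construction of $\bar X$ is intrinsic. It gives a quotient
$\bar X_p$ of $X$ at every point $p$, and $G$ permutes these quotients.

Compose $\hat z$ with a fixed linear projection $\bar X\to F$. By Proposition
\ref{Smooth}, this defines a linear map $X\to\cS^\ell(U)$, which on $W$ is the
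restriction to $U$. Transport this map to the cells $gU$, $g\in G$, and patch by
a partition of unity. We obtain a retraction $\beta:X\to W$ such that
$\beta(z)(p)$ depends only on the image of $z$ in $\bar X_p$. Replace $c$ by the
cocycle of $\beta$. Then every $c(g)$ is a differential operator of order less
than $N$.

On $U$ we have $\beta(z)(p)=b(p)\hat z(p)$ with $b(p)\in\Hom(\bar X,F)$. The
function $b$ is smooth, because finitely many $\hat z$ form a local frame. For
$g\in G_U$ and $p\in U$, formula (\ref{Act}) gives
\[
(g\beta z-\beta gz)(g(p))=\big(g'(p)\,b(p)-b(g(p))\,\rho(g_p)\big)\hat z(p).
\]
So $c(g)$ depends smoothly on a finite jet of $g$. At a point outside $U$, the
coefficients of $c(g)$ are additive characters of $G_U$, and they vanish by
perfectness. The same holds for all translates of $U$.

We can now differentiate $c$ along vector fields supported in these cells. The
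derivative $\dot c$ is a differential operator in the vector field, so it
extends to a cocycle on $\Vect(M)$. By Theorem \ref{LO}, we may assume that
$\dot c$ takes values in $\cC$, after subtracting from $c$ a differential
coboundary and, where appropriate, a multiple of the cocycle of
(\ref{Models}).

Integrating along isotopies shows that $c$ takes values in $\cC$ on each group
$G_{gU}$. These groups generate a normal subgroup $G_0$ of $G$. A cocycle that
vanishes on a normal subgroup takes values in its invariants. Hence each $c(g)$,
$g\in G$, is $G_0$-invariant modulo $\cC$. By Lemma \ref{Cobound}(ii),
$c(G)\subset\cC$.

\step{The classes are nontrivial for $k\neq\ell$.}
Suppose that $\rd B$ takes values in differential operators of bounded order. By
Lemma \ref{Cobound}(i) and Peetre's theorem, $B$ is differential near each
point. Its order is bounded, since $G$ is transitive. Theorem \ref{LO} now shows
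that the cocycles of (\ref{Models}) are nontrivial in $\Hom(\cS^k,\cS^\ell)$. The
same holds for $S$, which is not the coboundary of a differential operator
\cite{bo,b2}. The uniqueness of $B$ in Theorem \ref{Main} also follows from Lemma
\ref{Cobound}.

\step{The sum is direct for $k=\ell$.}
Suppose that $c_D(g)+f_g=\rd B(g)$ with $f_g\in\cC$. By Lemma \ref{Cobound}(i),
the additive map $B'=B-\widetilde D$ is local. In a cell, let $P(u)$ be the
coefficient of $\partial_1^k$ in $B'(u\partial_1^k)$. Then
$P(tu)=tP(u)-D(t)u$. Let $g$ equal the translation $x_2\mapsto x_2-t$ on a large
ball. Near the origin, $gP(u)=P(gu)+f_g\,gu$. For the smooth function
$\psi=P(x_2)-x_2P(1)$, these relations give
\[
\psi(0,t,0,\dots,0)=\psi(0)-D(t).
\]
So $D$ is continuous, hence zero. Now $B\in\cC$ by Lemma \ref{Cobound}(ii), and
$g\mapsto f_g$ is a coboundary in $C^\infty(M)$. Theorem \ref{Main} is proved.
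\cqfd

\subsection{Extensions of the modules of tensor fields}

Proportional nonzero cohomology classes define isomorphic modules. Theorem
\ref{Main} therefore characterizes the modules (\ref{Models}) in purely
algebraic terms.

\begin{cor}
Let $k\neq\ell$, and let $0\to\cS^\ell\to X\to\cS^k\to0$ be a non-split exact
sequence of real representations of the abstract group $\Diff(M)$. Then
$k\geq2$, the difference $k-\ell$ is $1$ or $2$, and $X$ is isomorphic to the
corresponding module {\rm(\ref{Models})}. In particular, the only non-split
extension of $\cS^2$ by $C^\infty(M)$ is the module of formally self-adjoint
operators of order at most two on half-densities.
\end{cor}

\end{document}
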